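\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title[Spectra of monodromy operators]{Spectra of monodromy operators in cluster integrable systems at roots of unity}
\author{Claude}
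\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a root of unity of order $N$, the quantum cluster integrable system of a convex lattice polygon with $g$ interior points is a hybrid system: a quantum system of dimension $N^g$ driven by a classical integrable one. We solve its spectral problem for every polygon and every odd $N$ prime to an index of the polygon. On each classical background, the joint spectrum of the quantum Hamiltonians is, with multiplicities, the set of solutions of one $N\times N$ determinant equation. We then find the eigenvalues of monodromy operators on regular Liouville tori, in continuous and in discrete time. In discrete time, each eigenvalue is a product of values of one rational function on the classical spectral curve. The discrete sine-Gordon model is a special case. The main tool is a Baxter operator, which we construct for an arbitrary minimal bipartite graph on the torus.
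\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At a root of unity, a quantized algebra of observables has a large center. Its dynamics then consists of a classical motion of the center and of a finite-dimensional quantum evolution driven by this motion. Bazhanov, Bobenko and Reshetikhin \cite{BBR} studied this structure in the discrete sine-Gordon model. Liashyk, Reshetikhin and Sechin \cite{LRS} developed it into the general notion of a \textbf{hybrid integrable system}.

The quantum Hamiltonian of a hybrid evolution depends on time through the background. The role of energy levels therefore passes to the eigenvalues of \textbf{monodromy operators}, the evolution operators along closed classical trajectories. For the shortest periodic orbits of the sine-Gordon model, the monodromy operator is the chiral Potts transfer matrix \cite{BBR}. The computation of such spectra in general is posed as a problem in \cite{LRS}.

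We solve this problem for the cluster integrable systems of Goncharov and Kenyon \cite{GK}. There is one such system for every convex lattice polygon $\Delta$. The class contains relativistic Toda chains and the discrete sine-Gordon model.

Let $g$ be the number of interior lattice points of $\Delta$. A classical state $x$ determines a spectral curve $C=\{P_x=0\}$ with Newton polygon $\Delta$, and a space of quantum states $V_x$ of dimension $N^g$. For $E=(E_1,\dots,E_g)$, let $P_E$ be the noncommutative polynomial in a Weyl pair with Newton polygon $\Delta$, interior coefficients $E$, and boundary coefficients fixed by the Casimirs. It is an $N\times N$ matrix depending on a point $c\in(\C^*)^2$. We prove three statements.

\begin{enumerate}
\item For every $x$, the joint eigenvalues of the $g$ quantum Hamiltonians on $V_x$ are the $N^g$ solutions $E$ of
\[
\det P_E=P_x,
\]
counted with multiplicities (Theorem \ref{th:spectrum}).
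\item Along any loop on a regular Liouville torus, the eigenvalues of the monodromy of the multi-time hybrid evolution are the inverse multipliers of an explicit differential equation on the line $\ker P_E(c)$, $c\in C$ (Theorem \ref{th:continuous}).
\item A discrete time evolution translates the Jacobian of $C$ by a divisor $D$ at infinity. If $D$ is the divisor of a function $F$, the orbits close up, and the eigenvalues of the monodromy operator are
\[
M(E)=\kappa\prod_{c\in\Sigma_E}F(c).
\]
Here $\Sigma_E$ is an explicit divisor on $C$ of degree $2\operatorname{Area}(\Delta)$ (Theorem \ref{th:discrete}).
\end{enumerate}
A monodromy operator is defined only up to a scalar, so in (2) and (3) a factor $\kappa$ independent of $E$ is free.

The last two statements come from a Baxter operator. We attach a Weyl pair to each white vertex of a bipartite graph. The resulting algebra contains the observables of the graph, the observables of a second, dual graph, and one auxiliary Weyl pair. A single product vector in its representation turns out to be an operator between the two systems. It intertwines their Hamiltonians, solves the equation $P_E\xi=0$, and vanishes on no eigenvector (Theorem \ref{th:baxter}). The first two properties hold for all values of the deformation parameter.

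Parts of this picture were known for special polygons. For width two, the determinant equation is the functional relation of \cite{BS,BBP}, and its completeness for generic parameters was proved by separation of variables \cite{NT,GN}. For rectangles, a functional equation of this kind is due to Sergeev \cite{Se}, who also used determinants of matrices with mutually commuting rows. Baxter operators were interpreted as quantum B\"acklund transformations in \cite{PG}. For Toda chains, a root of unity version that moves the classical parameters was constructed in \cite{PS}, and a cluster version in \cite{SS}. To our knowledge, neither the complete spectrum for a general polygon nor the monodromy spectrum on a general Liouville torus was known.

We also use several ideas from other areas. The dual graph is the T-dual of \cite{Ga,PSW}, and the two associated classical cluster structures are studied in \cite{Af}. Lemma \ref{lem:frobenius} is a root of unity analog of an identity of Glynn \cite{Gl}. Our use of an Azumaya algebra split by quantum Hamiltonians is modeled on \cite{BB}. The last step in the proof of Theorem \ref{th:discrete} is Deligne's argument from geometric class field theory.

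The paper is organized as follows.

In section \ref{sec:systems} we recall cluster integrable systems and describe them at a root of unity as hybrid systems.

In section \ref{sec:classical} we parametrize Liouville tori by line bundles, following Fock \cite{Fo}, and show that passing to the dual graph is a B\"acklund transformation.

The spectrum of quantum Hamiltonians is found in section \ref{sec:spectrum}, and the Baxter operator is constructed in section \ref{sec:baxter}.

Sections \ref{sec:continuous} and \ref{sec:discrete} contain the computation of monodromy in continuous and in discrete time. Two lemmas are proved in the appendices.

We do not treat even $N$, monodromy over singular spectral curves, or correlation functions. All varieties are complex, and time is allowed to be complex.

\section{Cluster integrable systems at a root of unity}\label{sec:systems}

\subsection{Minimal graphs}
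Let $\Gamma$ be a bipartite graph on the torus whose faces are discs. We call its zigzag paths \textbf{strands}. We assume that $\Gamma$ is \textbf{minimal} \cite{GK}: on the universal cover no strand is closed or intersects itself, and no two strands pass through two common edges in the same order. We also assume that all white vertices are trivalent. This can always be achieved by inserting and contracting two-valent vertices, which does not change the integrable system.

Let $n$ be the number of white vertices and $d$ the number of strands. Denote the edges at a white vertex $w$, in counterclockwise order and oriented away from $w$, by $\epsilon_{w,i}$, $i\in\Z/3$. Let $b_i(w)$ be the black end of $\epsilon_{w,i}$, and let $f_i(w)$ be the face between the other two edges. Let $\alpha_i(w)$ be the strand that passes through $b_{i+1}(w),w,b_{i+2}(w)$ in this order. Define the unimodular symplectic lattice
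\[
\Lambda=\Big\{\sum\lambda_{w,i}\epsilon_{w,i}\ \Big|\ \sum_i\lambda_{w,i}=0\text{ for all }w\Big\},\qquad
\langle\lambda,\mu\rangle=\sum_w(\lambda_{w,1}\mu_{w,2}-\lambda_{w,2}\mu_{w,1}).
\]
The form does not change if the labels at a vertex are rotated. Put $\partial\epsilon_{w,i}=b_i(w)$ and $\partial'\epsilon_{w,i}=f_i(w)$. Then $\Lambda_\Gamma=\ker\partial\subset\Lambda$ is the lattice of cycles of $\Gamma$. Let $h\colon\Lambda_\Gamma\to\Z^2$ be the homology class on the torus.

If $y$ is a strand, a face or a black vertex, put $\zeta_y=\sum(\epsilon_{w,i+2}-\epsilon_{w,i+1})$. The sum is over the pairs $(w,i)$ with $\alpha_i(w)=y$, $f_i(w)=y$ or $b_i(w)=y$ respectively. Thus $\zeta_\alpha$ is the cycle of the strand $\alpha$, and $\zeta_f$ is the boundary of the face $f$. We write $[\alpha]=h(\zeta_\alpha)$.

The number $\langle\zeta_y,\lambda\rangle$ is the sum of $\lambda_{w,i}$ over the same pairs $(w,i)$. Therefore
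\begin{equation}\label{pairings}
\langle\zeta_f,\lambda\rangle=(\partial'\lambda)_f,\qquad
\langle\zeta_b,\lambda\rangle=(\partial\lambda)_b,\qquad
\langle\zeta_\alpha,\lambda\rangle=[\alpha]\wedge h(\lambda).
\end{equation}
In the last formula $\lambda\in\Lambda_\Gamma$, and $\wedge$ is the intersection form of the torus, with the appropriate sign. The formula holds because $\alpha$, pushed slightly to its left, crosses exactly the edges $\epsilon_{w,i}$ with $\alpha_i(w)=\alpha$.

Consider the form
\[
(\lambda,\mu)=\langle\lambda,\mu\rangle-h(\lambda)\wedge h(\mu)
\]
on $\Lambda_\Gamma$. It vanishes on strands, and on faces it is the adjacency form of the dual quiver. Faces and strands span $\Lambda_\Gamma\otimes\mathbb{Q}$, so this is the form of \cite{GK}, up to sign.

For a perfect matching $\pi$, put $\lambda_\pi=\pi-\pi_0\in\Lambda_\Gamma$, where $\pi_0$ is a reference matching. The \textbf{Newton polygon} $\Delta$ is the convex hull of the points $h(\lambda_\pi)$. Every convex lattice polygon occurs. We assume that $\Delta$ has $g\ge1$ interior lattice points. We will use the following known facts \cite{GK,Gu,Br}.

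\begin{itemize}
\item[(G1)] The classes $[\alpha]$ are the primitive segments of the boundary of $\Delta$, and $n=2\operatorname{Area}(\Delta)=2g+d-2$. The strands belonging to one side are disjoint simple cycles.
\item[(G2)] The radical $L$ of the form $(\cdot,\cdot)$ is generated by the $\zeta_\alpha$, with the single relation $\sum\zeta_\alpha=0$. The lattice $\Lambda_\Gamma/L$ is unimodular of rank $2g$.
\item[(G3)] Each corner of $\Delta$ comes from exactly one matching. The sides of the three strands at $w$ divide the corners into three arcs. The matching of a corner contains $\epsilon_{w,i}$ if and only if the corner lies on the arc between the sides of $\alpha_{i+1}(w)$ and $\alpha_{i+2}(w)$.
\item[(G4)] The matchings on a side are $\pi+\sum_{\alpha\in I}\zeta_\alpha$, where $\pi$ is the matching at one of its ends and $I$ runs over the sets of strands of this side.
\end{itemize}

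We choose for $\pi_0$ the matching of a corner, and rotate the labels so that $\pi_0=\sum_w\epsilon_{w,0}$. The matchings on the side of $\alpha$ contain no edge $\epsilon_{w,i}$ with $\alpha_i(w)=\alpha$. Hence, by \eqref{pairings}, the function $m\mapsto[\alpha]\wedge m$ is the primitive inner normal of this side.

The \textbf{index} $\iota$ of $\Delta$ is the index in $\Z^2$ of the lattice generated by the classes $[\alpha]$. For example, $\iota=1$ for rectangles.

\subsection{The hybrid algebra of observables}
Fix an odd integer $N\ge3$ prime to $\iota$. Unless stated otherwise, $q$ is a primitive $N$-th root of unity.

The quantum torus of a lattice with a skew form $\omega$ has a basis $e^\lambda$ with $e^\lambda e^\mu=q^{\omega(\lambda,\mu)}e^{\lambda+\mu}$. It has no zero divisors. We need three such algebras:
\begin{itemize}
\item the \textbf{algebra of observables} $A$, for $\Lambda_\Gamma$ and $(\cdot,\cdot)$, with basis $X^\lambda$;
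\item the \textbf{auxiliary algebra} $T$, for $\Z^2$ and $\wedge$, with basis $W^m$;
\item the algebra $\T$, for $\Lambda$ and $\langle\cdot,\cdot\rangle$, with basis $e^\lambda$.
\end{itemize}
The formula
\begin{equation}\label{embedding}
e^\lambda=X^\lambda\otimes W^{h(\lambda)},\qquad\lambda\in\Lambda_\Gamma,
\end{equation}
identifies a subalgebra of $\T$ with a subalgebra of $A\otimes T$.

By (G2), the center of $A$ is generated by the \textbf{Casimirs} $X^\lambda$, $\lambda\in L$, and by all the $X^{N\lambda}$. Its spectrum $\cM$ is the classical phase space. A point $x\in\cM$ consists of a character $s\in S=\operatorname{Hom}(L,\C^*)$, which gives the values of the Casimirs, and a character $\lambda\mapsto x(\lambda)$ of $\Lambda_\Gamma$, which gives the values of the $X^{N\lambda}$. They satisfy $x|_L=s^N$. The algebra $A$ is an Azumaya algebra on $\cM$, with fibers $\operatorname{End}(V_x)$, where $\dim V_x=N^g$.

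Similarly, the center of $T$ is spanned by the monomials $c^m=W^{Nm}$. Each point $c\in(\C^*)^2$ gives an irreducible representation $\C^N_c$ of $T$. For an element of $T$, its determinant in these representations is a Laurent polynomial in $c$, and its adjugate matrix is again an element of $T$.

\subsection{Hamiltonians and spectral curves}
The algebra $\T$ is generated by the mutually commuting Weyl pairs
\[
U_w=e^{\epsilon_{w,1}-\epsilon_{w,0}},\qquad V_w=e^{\epsilon_{w,2}-\epsilon_{w,0}},\qquad U_wV_w=q^2V_wU_w.
\]
The \textbf{Kasteleyn matrix} $K$ has rows labeled by white vertices and columns labeled by black vertices. The row $w$ has the entries $1,U_w,V_w$ in the columns $b_0(w),b_1(w),b_2(w)$. If two of these columns coincide, the entries are added. Entries from different rows commute, so the determinant is well defined. Normalize its sign by $\sgn\pi_0=1$. Then
\[
\hat P=\det K=\sum_\pi\sgn(\pi)\,e^{\lambda_\pi}=\sum_{m\in\Delta}H_m\otimes W^m,\qquad
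H_m=\sum_{h(\lambda_\pi)=m}\sgn(\pi)\,X^{\lambda_\pi}.
\]
Up to the Kasteleyn signs, which we absorb in the monomials $X^\lambda$, the $H_m$ are the \textbf{quantum Hamiltonians} of \cite{GK}. It is proved there that they commute for every $q$. By (G4), those with $m\in\partial\Delta$ are functions of the Casimirs.

The classical Hamiltonians and the \textbf{spectral polynomial} are defined by
\[
P_x(c)=\sum_{m\in\Delta}H^{(0)}_m(x)\,c^m=\sum_\pi\sgn(\pi)\,x(\lambda_\pi)\,c^{h(\lambda_\pi)}.
\]

Let $B\simeq S\times\C^g$ be the space of pairs $(s,P)$, where $P$ is a Laurent polynomial supported in $\Delta$ whose boundary coefficients are the values of the $H^{(0)}_m$ determined by $s$. The classical integrable system is the map $\cM\to B$, $x\mapsto(s,P_x)$.

Its quantum counterpart $\hat B\simeq S\times\C^g$ is the space of pairs $(s,E)$, where
\[
P_E=\sum_{m\in\Delta}E_mW^m\in T
\]
has as boundary coefficients the values of the $H_m$ determined by $s$.

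Let $k_\alpha$ be the number of white vertices on the strand $\alpha$. Adding $\zeta_\alpha$ to a matching multiplies its sign by $-(-1)^{k_\alpha}$. Thus, by (G4), the part of $P_E$ on a side of $\Delta$ is a monomial multiplied on the right by
\begin{equation}\label{side}
\prod_\alpha(1-Z_\alpha),\qquad Z_\alpha=(-1)^{k_\alpha}\varrho\,s(\zeta_\alpha)\,W^{[\alpha]}.
\end{equation}
The product is over the strands of this side, and $\varrho$ is a power of $q$ that depends only on the side. The corresponding part of $P_x$ is the $N$-th power of the same monomial, multiplied by $\prod_\alpha(1-Z_\alpha^N)$.

For $(s,P)\in B$, the \textbf{spectral curve} $C$ is the closure of $\{P=0\}$ in the toric surface of $\Delta$. It is a Gorenstein curve of arithmetic genus $g$. Its \textbf{points at infinity} are the points $p_\alpha$ of the toric boundary, on the side of $\alpha$, where $Z_\alpha^N=1$. We call all other points affine. We have
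\begin{equation}\label{divmonomial}
\dv(c^m)=\sum_\alpha([\alpha]\wedge m)\,p_\alpha .
\end{equation}

Let $B^\circ\subset B$ be the open set defined by two conditions:
\begin{itemize}
\item $C$ is reduced, irreducible, and smooth at infinity;
\item $Z_\alpha/Z_\beta\notin\{q,\dots,q^{N-1}\}$ for any strands $\alpha,\beta$ of the same side.
\end{itemize}
Equal Casimirs, $Z_\alpha=Z_\beta$, are allowed. This is the case of homogeneous lattices.

\begin{lemma}\label{lem:generic}
For generic $s$, the whole fiber $\{s\}\times\C^g$ is contained in $B^\circ$.
\end{lemma}
\begin{proof}
For generic $s$ the points $p_\alpha$ are distinct. This gives the second condition and the smoothness at infinity. Suppose that $P=P_1P_2$, where neither factor is a monomial. Then $P_1$ vanishes at the points $p_\alpha$ of a nonempty proper set $I$ of strands. Multiplying the ratios of consecutive corner coefficients of $P_1$, we get $s(\sum_{\alpha\in I}\zeta_\alpha)^N=\pm1$. By (G2), this fails for generic $s$.
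\end{proof}

\subsection{Discrete time evolutions}\label{sec:moves}
Two local moves preserve our class of graphs. The first one contracts a two-valent black vertex and splits the resulting white vertex in the other way. It does not change the algebra $A$. The second one is the square move at a quadrilateral face. It acts on the skew field of $A$ by a quantum cluster mutation. Both moves preserve the Casimirs of the strands and the Hamiltonians $H_m$ \cite{GK}.

At a root of unity, a quantum mutation acts on the elements $X^{N\lambda}$ by the classical mutation \cite{FG}. Its formula involves only the factors $1+q^jY$, where $Y$ is the mutated cluster variable. They are invertible when $1+Y^N\ne0$. Hence the quantum mutation identifies the fibers of the two Azumaya algebras wherever the classical one is a regular map of tori.

\begin{definition}
A \textbf{discrete time evolution} is a sequence of moves and isotopies that returns $\Gamma$ to itself and each strand to itself.
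\end{definition}

Every sequence that returns $\Gamma$ to itself has a power of this kind. A discrete time evolution gives a birational map $\phi$ of $\cM$ over $B$. It also gives evolution operators $V_x\to V_{\phi(x)}$, which implement the isomorphisms of fibers. They are defined up to scalars and intertwine the $H_m$. If $\phi(x)=x$, the evolution operator is the \textbf{monodromy operator} $M$.

\begin{remark}
Take the square lattice with periods $(2,2)$ and $(l,-l)$. Then $\Delta$ is an $l\times2$ rectangle. Each diagonal $j\in\Z/2l$ contains two faces, with cluster variables $\varkappa_jy_j$ and $\varkappa_jy_j^{-1}$, where $\varkappa_j^2$ is a Casimir. Square moves at all faces of the odd diagonals, with $\varkappa_j=\varkappa$ on them, act classically on the even diagonals by
\[
y_j\mapsto y_j\,\frac{1+\varkappa y_{j+1}}{\varkappa+y_{j+1}}\cdot\frac{\varkappa+y_{j-1}}{1+\varkappa y_{j-1}}.
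\]
Alternating odd and even diagonals gives the discrete sine-Gordon equation in the form of Faddeev and Volkov \cite{FV}. In this case $P_E$ is a monomial times a cyclic tridiagonal matrix.
\end{remark}

\section{The classical background}\label{sec:classical}

\subsection{Liouville tori}\label{sec:tori}
We recall the construction of \cite{Fo}, in a form that also applies to singular curves.

Put a vertex in each face of $\Gamma$ and join it to the black corners of this face. We obtain a tiling of the torus by hexagons, one around each white vertex. If $\{i,j,k\}=\{0,1,2\}$, the side $b_i(w)f_j(w)$ of the hexagon is crossed by the strand $\alpha_k(w)$. A strand always has the black end of such a side on its right.

Let $J\to B^\circ$ be the family of varieties $J_C$ of line bundles of degree $g-1$ on the spectral curves. Assign a bundle $\cL\in J_C$ to one fixed face. Define isomorphism classes of bundles $\cL_f$ and $\cL_b$ for all faces and black vertices by the rule
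\[
\cL_b\simeq\cL_f(p_\alpha)\qquad\text{if the side $bf$ is crossed by $\alpha$.}
\]
This rule is consistent around each hexagon. It is consistent along noncontractible loops by \eqref{divmonomial}. At a white vertex $w$, write $p_i=p_{\alpha_i(w)}$. These three points are distinct, and $\cL_w=\cL_{b_i(w)}(p_i)$ does not depend on $i$.

Let $\cU\subset J$ be the open set where $H^0(\cL_f)=0$ for all faces $f$. Its fiber $\cU_C$ is the complement of finitely many translates of the theta divisor, and is dense in $J_C$. We call $\cU_C$ a \textbf{Liouville torus}, and say that it is \textbf{regular} if $C$ is smooth.

For $\cL\in\cU_C$, the Riemann--Roch theorem gives $h^0(\cL_b)=1$ and $h^0(\cL_w)=2$. Let $D_b$ be the effective divisor of $\cL_b$. Let $\sigma_{w,i}$ be a section of $\cL_w$ with divisor $D_{b_i(w)}+p_i$. For $j\ne i$ it does not vanish at $p_j$, because $\cL_w(-p_i-p_j)$ is one of the $\cL_f$. So the three sections are pairwise independent, and we can scale them so that
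\begin{equation}\label{sumzero}
\sigma_{w,0}+\sigma_{w,1}+\sigma_{w,2}=0 .
\end{equation}
For $\lambda\in\Lambda$ we obtain a rational function of $c\in C$,
\[
\chi_c(\lambda)=\prod_{w,i}\sigma_{w,i}(c)^{\lambda_{w,i}},\qquad
\dv\chi_c(\lambda)=\sum_b(\partial\lambda)_bD_b+\sum_\alpha\langle\zeta_\alpha,\lambda\rangle p_\alpha .
\]
By \eqref{pairings} and \eqref{divmonomial}, there is a character $x=x_\cL$ of $\Lambda_\Gamma$ such that
\begin{equation}\label{chi}
\chi_c(\lambda)=x(\lambda)\,c^{h(\lambda)},\qquad\lambda\in\Lambda_\Gamma .
\end{equation}

For a character $\chi$ of $\Lambda$, let $K(\chi)$ be the numerical matrix obtained from $K$ by replacing $e^\lambda$ with $\chi(\lambda)$. We call $\chi$ \textbf{balanced} if all row sums of $K(\chi)$ vanish. Balanced characters form an irreducible variety of dimension $n$. By \eqref{sumzero}, $\chi_c$ is balanced at every affine point $c$ outside the divisors $D_b$.

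\begin{proposition}\label{prop:tori}
The map $\cL\mapsto x_\cL$ is a birational morphism $\cU\to\cM$ over $B$. For a smooth affine point $c\in C$, there is at most one balanced character satisfying \eqref{chi} with given $x$.
\end{proposition}
\begin{proof}
By \eqref{sumzero}, the function $\chi_c(\zeta_\alpha)$ equals $(-1)^{k_\alpha}$ at $p_\alpha$. Since $Z_\alpha^N=1$ there, we get $x(\zeta_\alpha)=s(\zeta_\alpha)^N$. Thus $x$, together with $s$, is a point of $\cM$. The polynomial $P_x(c)=\det K(\chi_c)$ vanishes on $C$ and has the same boundary terms as the irreducible polynomial $P$. Hence $P_x=P$.

Two characters with the same restriction to $\Lambda_\Gamma$ give matrices that differ by a rescaling of rows and columns. If both are balanced, the vector of column factors is in the kernel of the first matrix. At a smooth point of $C$ this kernel is one-dimensional, so the vector is constant. This proves the second statement.

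In particular, $x$ determines the function $\sigma_{w,1}/\sigma_{w,0}$. A generic bundle of degree $g+1$ on a smooth curve has no base points, so this function determines $\cL_w$. The map is therefore generically injective. Both varieties are irreducible of dimension $2g+d-1$, so it is birational.
\end{proof}

Fock \cite{Fo} proved that these parametrizations are compatible with the moves; see also \cite{GI}. Consequently, for a discrete time evolution there are integers $n_\alpha$, with $\sum n_\alpha=0$, such that
\begin{equation}\label{translation}
\phi(x_\cL)=x_{\cL(D)},\qquad D=\sum_\alpha n_\alpha p_\alpha .
\end{equation}
By continuity, the compatibility holds over all of $B^\circ$. Suppose that $\cL$ avoids the theta divisors of the faces of all intermediate graphs. Then all intermediate cluster variables are finite and nonzero, so each mutation is regular. Thus the evolution operator is defined on the complement in $J$ of finitely many translates of the theta divisor by divisors at infinity.

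\subsection{The dual graph and the B\"acklund transformation}
The \textbf{dual graph} $\Gamma'$ has the same white vertices as $\Gamma$. Its black vertices are the faces of $\Gamma$, and its edge $\epsilon_{w,i}$ joins $w$ to $f_i(w)$. Its faces are the black vertices of $\Gamma$. The two graphs have the same hexagon tiling. They also have the same strands, up to orientation, with the same intersections. So $\Gamma'$ is minimal.

The lattice of cycles of $\Gamma'$ is $\Lambda_{\Gamma'}=\ker\partial'\subset\Lambda$. It contains $L$, and the cycle $\zeta_\alpha$ has the class $-[\alpha]$ in $\Gamma'$. We denote by $h'\colon\Lambda_{\Gamma'}\to\Z^2$ \emph{minus} the homology class, so that $h'=h$ on $L$. Using $h'$, we define $A'$, $\cM'$, $V'_{x'}$, $K'$, $H'_m$ and $\cU'$ as before.

By (G3) and (G4), the boundary terms of $\det K$ and $\det K'$ are the same elements of $\T$. So the two graphs have the same $\Delta$, $B$ and $\hat B$.

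Let $\cL\in J_C$, and let $c$ be a smooth point of $C$. For each face or black vertex $y$ of $\Gamma$, put
\begin{equation}\label{dualbundle}
\cL'_y=\omega_C\otimes\cL_y^{-1}(c).
\end{equation}
These bundles satisfy the rule of section \ref{sec:tori} for $\Gamma'$. They depend only on $\cL(-c)$. We call the pair $(\cL,c)$ \textbf{admissible} if $c$ is a smooth affine point, $\cL\in\cU$ and $\cL'\in\cU'$. By Serre duality, $c$ then avoids the divisors $D_b$ and $D'_f$. So both characters $\chi_c$ and $\chi'_c$ are defined.

\begin{proposition}\label{prop:backlund}
For an admissible pair, $\chi'_c=\chi_c$.
\end{proposition}
\begin{proof}
Fix a white vertex $w$ and omit it from the notation for sections. We have $\cL_w\otimes\cL'_w\simeq\omega_C(c+p_0+p_1+p_2)$. For $\{i,j,k\}=\{0,1,2\}$, the differential $\sigma_i\sigma'_j-\sigma_j\sigma'_i$ can have poles only at $c$ and $p_k$, and they are simple. At $p_k$ we have $\sigma_i=-\sigma_j$ and $\sigma'_i=-\sigma'_j$ by \eqref{sumzero}, so there is no pole there. By the residue theorem, there is no pole at $c$ either. Thus the vectors $(\sigma_i(c))$ and $(\sigma'_i(c))$ are proportional.
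\end{proof}

\section{The spectrum of quantum Hamiltonians}\label{sec:spectrum}

\subsection{The determinant map}

\begin{lemma}\label{lem:finite}
The formula $\Phi(s,E)=(s,\det P_E)$ defines a finite flat map $\Phi\colon\hat B\to B$ of degree $N^g$.
\end{lemma}
\begin{proof}
As a polynomial in $c$, the determinant $\det P_E$ is supported in $\Delta$. Its part on a side is the determinant of the part of $P_E$ on this side. Since $\det(1-Z_\alpha)=1-Z_\alpha^N$, formula \eqref{side} shows that $\Phi$ maps to $B$.

The $g$ interior coefficients of $\det P_E$ are polynomials of degree at most $N$ in the $g$ interior $E_m$. Their homogeneous parts of degree $N$ are all the coefficients of the determinant of the interior part of $P_E$. A nonzero element of $T$ has a nonzero determinant, because $T$ has no zero divisors. So these homogeneous parts have no common zero except the origin. This implies the lemma.
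\end{proof}

We write $\det P_E=\sum_m\Phi_m(E)c^m$.

Introduce commuting variables $\psi_b$, one for each black vertex, and define
\[
r_w=\sum_{k=0}^{N-1}(-1)^k\,\psi_{b_0(w)}^{N-1-k}\big(U_w\psi_{b_1(w)}+V_w\psi_{b_2(w)}\big)^k .
\]
Since $w\mapsto b_0(w)$ is a bijection, a monomial $e^\lambda$ enters $\prod_wr_w$ with the factor $\prod_b\psi_b^{N-1+(\partial\lambda)_b}$. Let $\Omega$ be the coefficient of $\prod_b\psi_b^{N-1}$ in $\prod_wr_w$. It involves only $\lambda\in\Lambda_\Gamma$, so $\Omega\in A\otimes T$.

\begin{lemma}\label{lem:frobenius}
In $A\otimes T$ we have $\Omega\hat P=P_x(c)$.
\end{lemma}

The proof is in appendix \ref{app:frobenius}.

\begin{proposition}\label{prop:frobenius}
We have $\Phi_m(H)=H^{(0)}_m$ in $A$, and $\Omega=\adj\hat P$. Here the adjugate is taken in the auxiliary space.
\end{proposition}
\begin{proof}
Let $x$ have generic Casimirs. Let $\psi\in V_x$ be a joint eigenvector of the $H_m$, with eigenvalue $E$. If $P_E(c)\xi=0$ and $\xi\neq0$, then $\hat P(\psi\otimes\xi)=0$, and Lemma \ref{lem:frobenius} gives $P_x(c)=0$. Both $\det P_E$ and $P_x$ are irreducible by Lemma \ref{lem:generic}, and they have the same boundary terms. Hence they are equal.

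Thus $\Phi_m(H)-H^{(0)}_m$ is nilpotent on $V_x$ for a dense set of $x$. So it is nilpotent in $A$, and therefore zero. It follows that $(\adj\hat P)\hat P=P_x(c)=\Omega\hat P$, and we can cancel $\hat P$.
\end{proof}

\subsection{The completeness of the spectrum}
For $x\in\cM$, let $R_x$ be the algebra of functions on the scheme-theoretic fiber $\Phi^{-1}(s,P_x)$. It is a complete intersection of dimension $N^g$ over $\C$. By Proposition \ref{prop:frobenius}, it acts on $V_x$, with $E_m$ acting as $H_m$.

\begin{theorem}\label{th:spectrum}
For every $x\in\cM$, the joint eigenvalues of the quantum Hamiltonians on $V_x$ are exactly the solutions of
\begin{equation}\label{bethe}
\det P_E=P_x .
\end{equation}
The dimension of a generalized eigenspace equals the multiplicity of the solution. In particular, the spectrum is simple for generic $x$.

If the map $\cM\to B$ is a submersion at $x$, then $V_x$ is a free $R_x$-module of rank one, and each solution of \eqref{bethe} has exactly one eigenvector up to a scalar. This holds at all points $x_\cL$, $\cL\in\cU$.
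\end{theorem}
\begin{proof}
The scheme $\hat\cM=\cM\times_B\hat B$ is finite and flat over $\cM$. By Proposition \ref{prop:tori}, the generic fiber of $\cM\to B$ is geometrically irreducible. Hence $\hat\cM$ is irreducible.

Left multiplication makes $A$ a module over the functions on $\hat\cM$. It is a maximal Cohen--Macaulay module, since it is free over the functions on $\cM$. Over the open set where $\cM\to B$ is a submersion, $\hat\cM$ is smooth, because $\hat B$ is smooth. There $A$ is locally free on $\hat\cM$, and its rank is $N^{2g}/N^g=N^g$.

For $x$ in this open set, $\operatorname{End}(V_x)\simeq V_x^{\oplus N^g}$ is thus a free $R_x$-module of rank $N^g$. Hence $V_x\simeq R_x$. Each local factor of a complete intersection has a one-dimensional socle, which gives the uniqueness of eigenvectors. The points $x_\cL$ belong to this open set because $\cU\to B$ is smooth.

Any polynomial in the $H_m$ has the same characteristic polynomial on $V_x$ and on $R_x$ for $x$ in this dense open set. By continuity, the same is true for all $x$. This proves the first statement.
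\end{proof}

\section{The Baxter operator}\label{sec:baxter}

\subsection{The intertwining identities}
Let $I\subset\T$ be the left ideal generated by the elements $\ell_w=1+U_w+V_w$. Using \eqref{embedding} and its analog for $\Gamma'$, we regard $H_m\otimes W^m$ and $H'_m\otimes W^m$ as elements of $\T$.

\begin{proposition}\label{prop:ideal}
For every $q\in\C^*$ and every $m\in\Delta$,
\[
\hat P\in I,\qquad H_m\otimes W^m-H'_m\otimes W^m\in I .
\]
\end{proposition}
\begin{proof}
Each of these elements is the value at the rows $(1,U_w,V_w)$ of a multilinear form on $(\C^3)^n$ that does not depend on $q$. We claim that these forms vanish when each argument has zero sum. For $\det K$ this is clear.

For the second form, consider an admissible pair $(\cL,c)$, and put $x=x_\cL$, $x'=x_{\cL'}$. By \eqref{chi} and Proposition \ref{prop: backlund-placeholder}\!\!, the value of the form at $\chi_c=\chi'_c$ is the difference of the $m$-th terms of $P_x(c)$ and $P_{x'}(c)$. This is zero, since $x$ and $x'$ have the same spectral polynomial. The pairs $(x,c)$ so obtained form a variety of dimension $n+2$. The character $\chi_c$ determines such a pair up to the choice of $c\in(\C^*)^2$ and finitely many choices of $s$. So the characters $\chi_c$ are dense in the $n$-dimensional variety of balanced characters, and the claim follows.

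A multilinear form with this vanishing property is a sum over $w$ of terms of the following kind: the sum of the $w$-th row, times a multilinear form in the other rows. Different rows commute, so the value of each term belongs to $I$.
\end{proof}

\subsection{The product vector}
Let $(\cL,c)$ be admissible, and keep the notation $x$, $x'$. Let $\cH=(\C^N)^{\otimes n}$ be the irreducible representation of $\T$ with $e^{N\lambda}=\chi_c(\lambda)$.

Put $L_0=L\cap\ker h$. It is a primitive isotropic sublattice of $\Lambda$ of rank $d-3$. Let $\Pi$ be the projector onto the joint eigenspace in $\cH$ where $e^\lambda=s(\lambda)$ for $\lambda\in L_0$. This eigenspace has dimension $N^{n-d+3}=N^{2g+1}$.

\begin{lemma}\label{lem:split}
There is an isomorphism
\[
\Pi\cH\simeq V_x\otimes\C^N_c\otimes V'_{x'},
\]
unique up to a scalar, under which $e^\lambda=X^\lambda\otimes W^{h(\lambda)}\otimes1$ for $\lambda\in\Lambda_\Gamma$, and $e^\mu=1\otimes W^{h'(\mu)}\otimes X'^\mu$ for $\mu\in\Lambda_{\Gamma'}$. The operators $e^\mu$ with $\mu\in\ker h'$ span $\operatorname{End}(V'_{x'})$.
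\end{lemma}
\begin{proof}
After inverting $\iota$, we have $\Lambda_\Gamma=\ker h+L$ and $\Lambda_{\Gamma'}=\ker h'+L$. The lattice $\ker h$ is generated by the $\zeta_f$, and $\ker h'$ by the $\zeta_b$. By \eqref{pairings}, $\ker h$ is orthogonal to $\Lambda_{\Gamma'}$, and $\ker h'$ is orthogonal to $\Lambda_\Gamma$. This has two consequences. First, $\langle\lambda,\mu\rangle=h(\lambda)\wedge h'(\mu)$ for $\lambda\in\Lambda_\Gamma$ and $\mu\in\Lambda_{\Gamma'}$. Second, $\Lambda_\Gamma\cap\Lambda_{\Gamma'}$ lies in the radical of $(\cdot,\cdot)$, and so equals $L$.

Therefore the formulas of the lemma define a representation of the quantum torus of $\Lambda_1=\Lambda_\Gamma+\Lambda_{\Gamma'}$ on the triple tensor product. By Proposition \ref{prop:backlund}, the central elements $e^{N\lambda}$, $\lambda\in\Lambda_1$, and $e^\lambda$, $\lambda\in L_0$, take the same values in it as in $\Pi\cH$.

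After inverting $\iota$, the lattice $\Lambda_1/L_0$ is the orthogonal sum of the unimodular lattices $\ker h/L_0$, $L/L_0$ and $\ker h'/L_0$, of ranks $2g$, $2$ and $2g$. Recall that $N$ is prime to $\iota$. So, once these central values are fixed, the quantum torus becomes a matrix algebra of size $N^{2g+1}$, and the three summands generate its three tensor factors. Both representations have dimension $N^{2g+1}$, so they are isomorphic.
\end{proof}

Since $\chi_c$ is balanced, $(U_w+V_w)^N=U_w^N+V_w^N=-1$ on $\cH$. Conjugation by $U_wV_w^{-1}$ multiplies $U_w+V_w$ by $q^2$. So on the $w$-th factor $\C^N$, the operator $U_w+V_w$ has the simple spectrum $\{-q^j\}$. Let $v_w$ span the kernel of $\ell_w$ in this factor, and put $v=\bigotimes_wv_w$.

\begin{definition}
The \textbf{Baxter operator} is the vector $\Pi v$, regarded by Lemma \ref{lem:split} as a linear map
\[
\mathbf{Q}(\cL,c)\colon (V'_{x'})^*\to V_x\otimes\C^N_c .
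\]
It is defined up to a scalar.
\end{definition}

At a smooth point $c\in C$, the matrix $P_E(c)$ has corank one for every solution $E$ of \eqref{bethe}, since otherwise the differential of $\det P_E$ would vanish at $c$. Its determinant vanishes in $R_x$. So, over each local factor of $R_x$, it is equivalent to $\operatorname{diag}(1,\dots,1,0)$. Its kernel
\[
\cE_c\subset R_x\otimes\C^N_c
\]
is thus a free $R_x$-module of rank one, and coincides with the image of the adjugate matrix. The module $\cE_c$ depends only on $(s,P)$ and $c$.

\begin{theorem}\label{th:baxter}
For every admissible pair, the Baxter operator is an isomorphism of $R_x$-modules
\[
\mathbf{Q}(\cL,c)\colon (V'_{x'})^*\ \xrightarrow{\ \sim\ }\ V_x\otimes_{R_x}\cE_c .
\]
In particular, it maps the eigenline with eigenvalue $E$ onto the tensor product of the eigenline with eigenvalue $E$ in $V_x$ and the line $\ker P_E(c)$.
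\end{theorem}
\begin{proof}
The ideal $I$ annihilates $v$, and $\Pi$ commutes with the elements in Proposition \ref{prop:ideal}. So these elements annihilate $\Pi v$. Since $W^m$ is invertible, we get $(H_m-H'_m)\Pi v=0$. Thus $\mathbf{Q}$ is $R_x$-linear, and its image lies in $\ker\hat P=V_x\otimes_{R_x}\cE_c$. The source and this kernel both have dimension $N^g$. It remains to prove surjectivity.

Put all $\psi_b=1$. Then $r_w$ is $N$ times the spectral projector onto $v_w$. So $r=\prod_wr_w$ is an operator of rank one with image $\C v$. The image of the partial trace $\Tr_{V'}(\Pi r\Pi)$ is therefore contained in the image of $\mathbf{Q}$.

By Lemma \ref{lem:split}, the normalized partial trace is the average over conjugations by the $e^\mu$, $\mu\in\ker h'$. By \eqref{pairings}, this average keeps exactly those monomials $e^\lambda$ in $r$ for which $\partial\lambda\equiv0\pmod N$. For every monomial in $r$ we have $(\partial\lambda)_b\ge1-N$ and $\sum_b(\partial\lambda)_b=0$. So the congruence forces $\partial\lambda=0$. By Proposition \ref{prop:frobenius},
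\[
\Tr_{V'}(\Pi r\Pi)=N^g\,\Omega=N^g\adj\hat P .
\]
The image of this operator is all of $V_x\otimes_{R_x}\cE_c$.
\end{proof}

\section{The monodromy of the multi-time evolution}\label{sec:continuous}

\subsection{The hybrid integrable system}
Replace $q$ by $qe^\hbar$ in our quantum tori, keeping the monomial bases, and denote the deformed product by $*$. For a central element $z$, put $\{z,a\}=\lim_{\hbar\to0}\hbar^{-1}[z,a]_*$. This makes the center a Poisson algebra.

Locally on the spectrum of the center, we can represent $e^\lambda$ as a constant matrix times $(e^{N\lambda})^{1/N}$. In such a frame, $\{z,a\}$ is the derivative of the matrix function $a$ along the Hamiltonian flow of $z$. It suffices to check this on monomials, where it is immediate.

Consider an element $\mathsf F=\mathsf F^{(0)}+\hbar\mathsf F^{(1)}+O(\hbar^2)$ with central $\mathsf F^{(0)}$. Such elements are called semiclassically hybrid in \cite{LRS}. The element $\mathsf F$ defines a derivation and a Schr\"odinger operator,
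\[
\delta_{\mathsf F}(a)=\lim_{\hbar\to0}\hbar^{-1}[\mathsf F,a]_*=\dot a+[\mathsf F^{(1)},a],\qquad
\nabla_{\mathsf F}\psi=\dot\psi+\mathsf F^{(1)}\psi .
\]
The dot is the derivative along the flow of $\mathsf F^{(0)}$. We have $\nabla_{\mathsf F}(a\psi)=\delta_{\mathsf F}(a)\psi+a\nabla_{\mathsf F}\psi$.

Evaluate the polynomials $\Phi_m$ on the commuting Hamiltonians in the deformed algebra. By Proposition \ref{prop:frobenius}, we get commuting elements
\[
\Phi_m(H)=H^{(0)}_m+\hbar H^{(1)}_m+O(\hbar^2).
\]
They define a hybrid integrable system in the sense of \cite{LRS}, up to the normalization of time. The corresponding derivations commute with each other and annihilate the quantum Hamiltonians. The flows of the $H^{(0)}_m$ span the tangent spaces of the Liouville tori. So the equations
\begin{equation}\label{multitime}
\frac{\partial\psi}{\partial t_m}+H^{(1)}_m\psi=0
\end{equation}
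define a projectively flat connection on the spaces $V_x$ over $\cU_C$. Its monodromy operators commute with the $H_m$.

\subsection{The spectrum of monodromy operators}
The same construction applies to the auxiliary algebra. Write $\adj P_E=\sum_k\Upsilon_k(E)W^k$. Then
\[
(\adj P_E)*P_E=P(c)+\hbar\,\Xi_E+O(\hbar^2),\qquad
\Xi_E=\sum_{k,m}(k\wedge m)\,\Upsilon_k(E)\,E_m\,W^kW^m .
\]
If $C$ is smooth, the Hamiltonian vector field of $P(c)$ is tangent to its affine part and has no zeros there. Consider along it the $N\times N$ equation
\begin{equation}\label{small}
\dot\xi+\Xi_E\,\xi=0 .
\end{equation}

\begin{theorem}\label{th:continuous}
Let $\cU_C$ be a regular Liouville torus, and let $E$ be a solution of \eqref{bethe}. Equation \eqref{small} preserves the line $\ker P_E(c)$. Let $m_E(\gamma)$ be its multiplier on this line along a loop $\gamma$ in the affine part of $C$.

Take any loop in $\cU_C$ whose class in $H_1(J_C,\Z)=H_1(C,\Z)$ is the class of $\gamma$. Then the monodromy of \eqref{multitime} along it acts on the eigenline with eigenvalue $E$ by
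\[
\kappa\,m_E(\gamma)^{-1},
\]
where $\kappa$ does not depend on $E$.
\end{theorem}
\begin{proof}
We begin with a general observation. Let $I_\hbar$ be a left ideal of a deformed algebra, such that the quotient has no $\hbar$-torsion, and let $I_0$ be its reduction modulo $\hbar$. Suppose that a semiclassically hybrid element $\mathsf F$ belongs to $I_\hbar$. For $a\in I_\hbar$, the commutator $[\mathsf F,a]_*$ lies in $I_\hbar$ and is divisible by $\hbar$. So $\delta_{\mathsf F}$ preserves $I_0$. Hence the flow of $\mathsf F^{(0)}$ preserves the support of the quotient by $I_0$, and $\nabla_{\mathsf F}$ preserves the vectors annihilated by $I_0$.

Apply this to the ideal generated by $P_E$ in the deformed algebra $T$. The quotient has no $\hbar$-torsion because $T$ has no zero divisors. This gives the first statement.

Now apply it to the ideal generated by the $\ell_w$. The quotient is a tensor product of $n$ modules without $\hbar$-torsion, for the same reason. Take
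\[
\mathsf F=\Big(\sum_k\Upsilon_k(H)\otimes W^k\Big)*\hat P
=P_x(c)+\hbar\Big(\sum_mH^{(1)}_mc^m+\Xi_H\Big)+O(\hbar^2),
\]
where $\Xi_H$ is $\Xi_E$ with $E$ replaced by $H$. By the homogeneity of $\Upsilon_k$ with respect to the $\Z^2$-grading, the first factor belongs to the subalgebra \eqref{embedding}. So $\mathsf F$ belongs to the ideal by Proposition \ref{prop:ideal}. Therefore the flow of $P_x(c)$ preserves balanced characters, and $\nabla_{\mathsf F}v$ is proportional to $v$.

The formulas of Lemma \ref{lem:split} respect the products for every $q$, so we can describe this flow in terms of $(x,c,x')$. The point $x'$ is fixed. The point $c$ moves along $C$ by the flow used in \eqref{small}. The point $x$ moves with velocity $\sum_mc^m\partial/\partial t_m$. By the uniqueness in Proposition \ref{prop:tori} for $\Gamma'$, and by Proposition \ref{prop:backlund}, along the flow we have $x=x_{\mathcal K(c)}$, where the bundle $\mathcal K=\cL(-c)$ is fixed.

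Thus, up to a scalar factor, $\mathbf{Q}(\mathcal K(c),c)$ maps a constant vector of $(V'_{x'})^*$ to a solution of
\[
\dot\Psi+\Big(\sum_mc^mH^{(1)}_m+\Xi_H\Big)\Psi=0 .
\]
The scalar factor is the same for all vectors. By Theorem \ref{th:baxter}, an eigenvector is mapped to a nonzero product $\psi_E\otimes\xi_E$. On such products, the last equation is the tensor product of \eqref{multitime} and \eqref{small}. So the product of the two multipliers along $\gamma$ does not depend on $E$. This proves the theorem for the loops $\{\mathcal K(c)\}_{c\in\gamma}$.

Finally, the ratio of two eigenvalues of the monodromy is a character of $H_1(\cU_C,\Z)$. The kernel of $H_1(\cU_C,\Z)\to H_1(J_C,\Z)$ is generated by small loops around the removed theta divisors. For generic $\mathcal K$, the curve $c\mapsto\mathcal K(c)$ crosses each of these divisors transversally, at a generic point of the divisor and at an affine point $c$. Equation \eqref{small} is regular at $c$, so the character is trivial on the small loop. Hence it factors through $H_1(J_C,\Z)$, and the theorem follows.
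\end{proof}

\section{The monodromy of the discrete time evolution}\label{sec:discrete}

\subsection{The spectrum of monodromy operators}
Consider a discrete time evolution, with the divisor $D$ from \eqref{translation}. Let $\cU_C$ be a regular Liouville torus on which the evolution is periodic, in the sense that
\[
D=\dv F
\]
for a rational function $F$ on $C$. Then $\phi$ fixes the points $x_\cL$. Longer periods are included by replacing $\phi$ with its powers. The function $F$ is finite and nonzero at all affine points.

Fix one solution $E_0$ of \eqref{bethe}, and a generic element $G\in T$ supported in $\Delta$. Let $\eta(c)$ span the left kernel of $P_{E_0}(c)$. For each solution $E$, let $\xi_E(c)$ span the right kernel of $P_E(c)$. Locally we choose these vectors holomorphic and nonvanishing. Define $\Sigma_E$ as the divisor of zeros of
\begin{equation}\label{sigma}
\eta(c)\,G(c)\,\xi_E(c)
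\end{equation}
on the affine part of $C$.

\begin{theorem}\label{th:discrete}
The divisor $\Sigma_E$ has degree $2\operatorname{Area}(\Delta)$. For every $\cL\in\cU_C$ at which the evolution operator is defined, the monodromy operator acts on the eigenline with eigenvalue $E$ by
\[
M(E)=\kappa\prod_{c\in\Sigma_E}F(c),
\]
where $\kappa$ does not depend on $E$.
\end{theorem}

The rest of this section is the proof. We will show that the evolution operator is a product of Baxter operators at the points at infinity, and then move these points in the pencil defined by $F$.

\subsection{Line systems}
Let $Y\to B$ be a smooth morphism. The variety $\hat Y=Y\times_B\hat B$ is smooth, and is finite and flat over $Y$. Let $\cR$ be the direct image of its structure sheaf. The sheaf of groups $\cG=\cR^\times/\mathcal O^\times$ is represented by the complement of the norm hypersurface in the projectivization of $\cR$. In particular, it is affine over $Y$.

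\begin{definition}
A \textbf{line system} on $Y$ is a $\cG$-torsor in the \'etale topology. Locally it is an invertible $\cR$-module. Its gluing maps, and isomorphisms of line systems, are defined up to scalar functions on $Y$.
\end{definition}

Line systems can be multiplied and inverted. If $E$ and $\tilde E$ are two points of $\hat Y$ over the same point of $Y$, the ratio of the fibers of a line system at $E$ and $\tilde E$ is a well-defined line.

\begin{lemma}\label{lem:extension}
Let $\Theta\subset Y$ be a nowhere dense closed subset. Suppose that each of its components of codimension one dominates $B$ and has a geometrically irreducible generic fiber. Then every isomorphism over $Y\setminus\Theta$ between two line systems on $Y$ extends to an isomorphism over $Y$.
\end{lemma}

The proof is in appendix \ref{app:extension}.

By Theorem \ref{th:spectrum}, the spaces $V_{x_\cL}$ form a line system $\cV$ on $\cU$. The modules $\cE_c$ form a line system $\cE$ on the smooth affine part of the family of spectral curves over $B^\circ$.

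Let us extend $\cE$ to the points at infinity. Near $p_\alpha$, choose a monomial $Z^\perp=W^m$ with $[\alpha]\wedge m=1$. The functions $z=Z_\alpha^N$ and $t=(Z^\perp)^N$ are local coordinates on the toric surface, and $p_\alpha=(1,0)$. Represent $T$ on a basis $\mathbf e_1,\dots,\mathbf e_N$ by
\[
Z_\alpha\mathbf e_j=q^{2j}z^{1/N}\mathbf e_j,\qquad
Z^\perp\mathbf e_j=\mathbf e_{j+1}\quad(j<N),\qquad
Z^\perp\mathbf e_N=t\,\mathbf e_1,
\]
with $z^{1/N}$ close to $1$.

Divide $P_E$ on the left by the monomial that precedes \eqref{side}. The result $\tilde P_E$ is a matrix regular at $p_\alpha$, and its determinant is a local equation of $C$. At $p_\alpha$ this matrix is triangular. Its last diagonal entry vanishes. The other diagonal entries do not vanish, by the second condition in the definition of $B^\circ$. Thus zero is a simple eigenvalue, and
\begin{equation}\label{infinity}
\ker\tilde P_E(p_\alpha)=\C\,\mathbf e_N\qquad\text{for all }E .
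\end{equation}
The kernel of $\tilde P_E$ extends $\cE$, and the vector $\mathbf e_N$ trivializes $\cE$ along the section $p_\alpha$. Where $p_\alpha=p_\beta$, we have $Z_\alpha=Z_\beta$, so the two constructions agree.

\subsection{Products of Baxter operators}
For $k\ge0$, let $Y_k$ be the variety of collections $(\cL,c_1,\tilde c_1,\dots,c_k,\tilde c_k)$ over $B^\circ$ with the following properties. The $c_i$ and $\tilde c_i$ are smooth points of $C$, possibly at infinity. The bundles $\cL$ and $\tilde\cL=\cL(\sum_i\tilde c_i-\sum_ic_i)$ belong to $\cU$. The map $Y_k\to B$ is smooth.

\begin{proposition}\label{prop:hecke}
Products of Baxter operators and their inverses define an isomorphism of line systems on the whole of $Y_k$,
\[
\mathbf B\colon\ \cV_\cL\otimes\bigotimes_i\cE_{c_i}\ \longrightarrow\ \cV_{\tilde\cL}\otimes\bigotimes_i\cE_{\tilde c_i}.
\]
It is the identity on the locus where $\tilde c_i=c_i$ for all $i$.
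\end{proposition}
\begin{proof}
Put $\cL_0=\cL$ and $\cL_i=\cL_{i-1}(\tilde c_i-c_i)$. By \eqref{dualbundle}, the pairs $(\cL_{i-1},c_i)$ and $(\cL_i,\tilde c_i)$ give the same bundle $\cL'$. Where all these pairs are admissible, define $\mathbf B$ as the composition of the maps
\[
\mathbf Q(\cL_i,\tilde c_i)\,\mathbf Q(\cL_{i-1},c_i)^{-1}.
\]
Every choice in the construction of $\mathbf Q$ is algebraic, locally in the \'etale topology, and unique up to a scalar. So Theorem \ref{th:baxter} shows that $\mathbf B$ is an isomorphism of line systems on this open set.

On the complement, either one of the points is at infinity, or one of the bundles $\cL_i$ and $\cL_{i-1}(-c_i)$ lies on a translate of the theta divisor by a divisor at infinity. The complement is nowhere dense in every fiber over $B^\circ$, so its components of codimension one dominate $B$. The generic fiber of such a component is open in the product of either $J_C$ or its theta divisor with a power of $C$. It is therefore geometrically irreducible, and Lemma \ref{lem:extension} applies.

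The last statement is clear on a dense open subset of the locus $\tilde c_i=c_i$, and follows by continuity.
\end{proof}

Write $D=D_+-D_-$, where $D_\pm$ are sums of $k$ sections $p_\alpha$ each. Substitute the points of $D_-$ for the $c_i$ and the points of $D_+$ for the $\tilde c_i$, in any order. Using the trivializations \eqref{infinity}, we obtain an isomorphism $\mathbf B_D\colon\cV_\cL\to\cV_{\cL(D)}$.

\begin{proposition}\label{prop:evolution}
The evolution operator coincides with $\mathbf B_D$ wherever it is defined. In particular, $\mathbf B_D$ does not depend on the order of the points.
\end{proposition}
\begin{proof}
Both maps are isomorphisms of line systems outside finitely many translates of the theta divisor in $J$. Their ratio $u$ is a section of $\cG$. By Lemma \ref{lem:extension}, applied to the trivial line system, it extends to all of $J$.

Since $\cG$ is affine, $u$ is constant on the projective fibers $J_C$ over smooth curves. By continuity, it is constant on all fibers. The map $J\to B^\circ$ is smooth and surjective, so $u$ descends to a section of $\cG$ over $B^\circ$.

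For generic $s$, Lemma \ref{lem:generic} allows us to restrict $u$ to $\{s\}\times\C^g$. This affine space has trivial Picard group, so $u$ lifts to an invertible function on its preimage in $\hat B$. The preimage is again $\C^g$, so the function is constant. Thus $u=1$ for generic $s$, and hence everywhere.
\end{proof}

\subsection{The proof of Theorem \ref{th:discrete}}
Near $p_\alpha$, divide both $P_{E_0}$ and $G$ on the left by the monomial used above, obtaining $\tilde P_{E_0}$ and $\tilde G$. Up to a factor independent of $E$, the expression \eqref{sigma} becomes $\tilde\eta\,\tilde G\,\xi_E$, where $\tilde\eta$ spans the left kernel of $\tilde P_{E_0}$.

At $p_\alpha$ we may take $\xi_E=\mathbf e_N$, by \eqref{infinity}. The vector $\tilde G\mathbf e_N$ is a multiple of $\mathbf e_N$, nonzero for generic $G$. Also $\tilde\eta(\mathbf e_N)\ne0$, because zero is a simple eigenvalue. So the value of $\tilde\eta\,\tilde G\,\xi_E$ at $p_\alpha$ is nonzero and does not depend on $E$.

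Fix two solutions $E$ and $\tilde E$. Let $\mathcal N$ be the line bundle on $C$ given by the ratio of the fibers of $\cE$ at $E$ and $\tilde E$. It has the rational section
\[
\tau=\frac{\xi_E}{\eta G\xi_E}\otimes\left(\frac{\xi_{\tilde E}}{\eta G\xi_{\tilde E}}\right)^{-1},\qquad
\dv\tau=\Sigma_{\tilde E}-\Sigma_E .
\]
By the previous paragraph, $\tau(p_\alpha)$ is the trivialization given by \eqref{infinity}.

Let $\mathbf c=(c_1,\dots,c_k)$ be an ordering of $D_-$. Suppose first that $F$ is not constant. Consider the pencil $D_y=D_-+\dv(F-y)$, $y\in\mathbb P^1$, in which $D_\infty=D_-$ and $D_0=D_+$. The pairs $(y,\tilde{\mathbf c})$, where $\tilde{\mathbf c}$ is an ordering of $D_y$, form a curve that is finite and flat over $\mathbb P^1$. Let $\tilde C$ be the normalization of a component passing through $(\infty,\mathbf c)$. It is a connected projective curve that maps onto $\mathbb P^1$.

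All the divisors $D_y$ are linearly equivalent to $D_-$. So the collections $(\cL,c_i,\tilde c_i)$ given by the points of $\tilde C$ lie in $Y_k$, with $\tilde\cL=\cL$. Take the ratio of the fibers of $\mathbf B$ at $E$ and $\tilde E$. The factors $\cV_\cL$ cancel, and we get an isomorphism
\[
\bigotimes_i\mathcal N_{c_i}\to\bigotimes_i\mathcal N_{\tilde c_i},\qquad
\bigotimes_i\tau(c_i)\mapsto\beta\,\bigotimes_i\tau(\tilde c_i).
\]
It is regular at every point of $\tilde C$. Here $\beta$ is a rational function on $\tilde C$, and its divisor is opposite to the divisor of $\bigotimes_i\tau(\tilde c_i)$.

An affine point $c$ belongs to $D_y$ exactly when $y=F(c)$. This is a linear condition on the pencil, so it holds with multiplicity one. Hence $\dv\beta$ is the pullback from $\mathbb P^1$ of
\[
\sum_{c\in\Sigma_E}[F(c)]-\sum_{c\in\Sigma_{\tilde E}}[F(c)] .
\]
In particular, $\deg\Sigma_E=\deg\Sigma_{\tilde E}$. By Proposition \ref{prop:hecke}, $\beta=1$ at a point over $(\infty,\mathbf c)$. Therefore
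\[
\beta=\frac{\prod_{c\in\Sigma_E}(y-F(c))}{\prod_{c\in\Sigma_{\tilde E}}(y-F(c))}.
\]
At a point over $y=0$, the $\tilde c_i$ are an ordering of $D_+$. There $\beta=M(E)/M(\tilde E)$, by Proposition \ref{prop:evolution}. This gives the formula of the theorem.

If $F$ is constant, then $D_+=D_-$ on $C$. We can take $\tilde c_i=c_i$, and the monodromy operator is scalar, as the formula states. The equality of the degrees of the $\Sigma_E$ holds in this case too. It does not involve $D$, and follows from the argument above applied to any nonconstant monomial $F$.

Finally, for $E=E_0$ the expression \eqref{sigma} is locally a nonzero multiple of $\Tr(G\adj P_{E_0})$. This is a polynomial in $c$ supported in $\Delta$, and the corresponding section has no zeros at the points $p_\alpha$. So it has $2\operatorname{Area}(\Delta)$ zeros on $C$. This completes the proof. \qed

\appendix

\section{The proof of Lemma \ref{lem:frobenius}}\label{app:frobenius}

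Consider the Koszul algebra $\T[\psi]\otimes\bigwedge[\theta]$. It has one odd generator $\theta_b$ for each black vertex, and the differential $\delta\theta_b=\psi_b$. Its homology vanishes in positive degrees. For a white vertex $w$, write $b_i=b_i(w)$ and put
\begin{align*}
\rho_w&=r_w\,(\theta_{b_0}+U_w\theta_{b_1}+V_w\theta_{b_2}),\\
\rho'_w&=\psi_{b_0}^{N-1}\theta_{b_0}+U_w^N\psi_{b_1}^{N-1}\theta_{b_1}+V_w^N\psi_{b_2}^{N-1}\theta_{b_2}.
\end{align*}
Since $N$ is odd and $q^2$ is a primitive $N$-th root of unity, the $q$-binomial theorem gives
\[
\delta\rho_w=\psi_{b_0}^N+(U_w\psi_{b_1}+V_w\psi_{b_2})^N=\psi_{b_0}^N+U_w^N\psi_{b_1}^N+V_w^N\psi_{b_2}^N=\delta\rho'_w .
\]
Hence $\rho_w-\rho'_w$ is a boundary.

Now pass to the quotient by the ideal generated by all the $\psi_b^N$. There $\rho_w$ and $\rho'_w$ are homologous cycles. So the products $\prod_w\rho_w$ and $\prod_w\rho'_w$, taken in the same order, are homologous. They have the top degree $n$, in which there are no nonzero boundaries. So they are equal.

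Elements attached to different white vertices commute. Therefore this equality reads
\[
\Big(\prod_wr_w\Big)\det K\equiv\det K^{(N)}\prod_b\psi_b^{N-1}\pmod{(\psi_b^N)},
\]
where $K^{(N)}$ is obtained from $K$ by replacing $U_w,V_w$ with $U_w^N,V_w^N$. By \eqref{embedding}, $\det K^{(N)}=P_x(c)$. Comparing the coefficients of $\prod_b\psi_b^{N-1}$ proves the lemma. \qed

\section{The proof of Lemma \ref{lem:extension}}\label{app:extension}

Pass to an \'etale chart of $Y$ on which both line systems are trivial. The isomorphism becomes a section of $\cG$ outside $\Theta$. By Hilbert's Theorem 90, it is represented by a rational function $u$ on the corresponding chart of $\hat Y$, defined up to rational functions on the chart of $Y$. Outside $\Theta$, the divisor of $u$ is a pullback from $Y$.

Let $\Theta_1$ be a component of $\Theta$ of codimension one. It dominates $B$, so the covering $\hat Y\to Y$ is unramified at its generic point. The orders of $u$ along the $N^g$ sheets over $\Theta_1$ form an integer-valued function on the set of sheets. Modulo constants, this function does not depend on the chart, on the trivializations, or on the choice of $u$. Hence it is invariant, modulo constants, under the monodromy of the covering over $\Theta_1$. The sum of its values is preserved by any permutation of the sheets, so it is invariant.

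The generic fiber of $\Theta_1\to B$ is geometrically irreducible, and $\hat B$ is irreducible. So $\Theta_1\times_B\hat B$ is irreducible, and the monodromy is transitive. The function is therefore constant.

Thus the whole divisor of $u$ is a pullback from $Y$. Locally, dividing $u$ by a function on $Y$, we obtain a rational function without zeros or poles on the smooth variety $\hat Y$. It is regular and invertible, and gives the required extension. \qed

\begin{thebibliography}{BBR}

\bibitem[Af]{Af} N.~Affolter, \emph{Discrete differential geometry and cluster algebras via TCD maps}, PhD thesis, TU Berlin, 2023.

\bibitem[BB]{BB} R.~Bezrukavnikov, A.~Braverman, \emph{Geometric Langlands correspondence for $D$-modules in prime characteristic: the $GL(n)$ case}, Pure Appl. Math. Q. 3 (2007).

\bibitem[BBP]{BBP} R.~Baxter, V.~Bazhanov, J.~Perk, \emph{Functional relations for transfer matrices of the chiral Potts model}, Int. J. Mod. Phys. B 4 (1990).

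\bibitem[BBR]{BBR} V.~Bazhanov, A.~Bobenko, N.~Reshetikhin, \emph{Quantum discrete sine-Gordon model at roots of 1: integrable quantum system on the integrable classical background}, Comm. Math. Phys. 175 (1996).

\bibitem[Br]{Br} N.~Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[BS]{BS} V.~Bazhanov, Yu.~Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. 59 (1990).

\bibitem[FG]{FG} V.~Fock, A.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[Fo]{Fo} V.~Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

\bibitem[FV]{FV} L.~Faddeev, A.~Volkov, \emph{Hirota equation as an example of an integrable symplectic map}, Lett. Math. Phys. 32 (1994).

\bibitem[Ga]{Ga} P.~Galashin, \emph{Plabic graphs and zonotopal tilings}, Proc. London Math. Soc. 117 (2018).

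\bibitem[GI]{GI} T.~George, G.~Inchiostro, \emph{The cluster modular group of the dimer model}, Ann. Inst. Henri Poincar\'e D 11 (2024).

\bibitem[GK]{GK} A.~Goncharov, R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[Gl]{Gl} D.~Glynn, \emph{The modular counterparts of Cayley's hyperdeterminants}, Bull. Austral. Math. Soc. 57 (1998).

\bibitem[GN]{GN} N.~Grosjean, G.~Niccoli, \emph{The $\tau_2$-model and the chiral Potts model revisited: completeness of Bethe equations from Sklyanin's SOV method}, J. Stat. Mech. (2012).

\bibitem[Gu]{Gu} D.~Gulotta, \emph{Properly ordered dimers, $R$-charges, and an efficient inverse algorithm}, J. High Energy Phys. (2008), no.~10.

\bibitem[LRS]{LRS} A.~Liashyk, N.~Reshetikhin, I.~Sechin, \emph{Quantum integrable systems on a classical integrable background}, arXiv preprint, 2024.

\bibitem[NT]{NT} G.~Niccoli, J.~Teschner, \emph{The sine-Gordon model revisited I}, J. Stat. Mech. (2010).

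\bibitem[PG]{PG} V.~Pasquier, M.~Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A 25 (1992).

\bibitem[PS]{PS} S.~Pakuliak, S.~Sergeev, \emph{Quantum relativistic Toda chain at root of unity: isospectrality, modified $Q$-operator, and functional Bethe ansatz}, Int. J. Math. Math. Sci. 31 (2002).

\bibitem[PSW]{PSW} M.~Parisi, M.~Sherman-Bennett, L.~Williams, \emph{The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers}, Comm. Amer. Math. Soc. 3 (2023).

\bibitem[Se]{Se} S.~Sergeev, \emph{Auxiliary transfer matrices for three-dimensional integrable models}, Theoret. Math. Phys. 124 (2000).

\bibitem[SS]{SS} G.~Schrader, A.~Shapiro, \emph{On $b$-Whittaker functions}, arXiv:1806.00747.

\end{thebibliography}

\makeatletter
\@ifundefined{r@prop:backlund}{}{\immediate\write\@auxout{\string\global\string\expandafter\string\let\string\csname\space r@prop: backlund-placeholder\string\expandafter\string\endcsname\string\csname\space r@prop:backlund\string\endcsname}}
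\makeatother

\end{document}
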